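\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title{A short proof of the Kolehmainen--Lassas--Ola theorem\\ on imperfectly known boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Kolehmainen, Lassas and Ola showed that impedance measurements, read on an incorrectly modeled boundary, come from a unique conductivity of least anisotropy, and that its anisotropy is constant. Their proof quotes the solution of the planar Calder\'on problem for bounded conductivities and Strebel's theorem on extremal maps. We give a short proof that assumes neither. The main analytic step behind the first result is replaced by a geometric series, and the main geometric step behind the second by the convexity of the length of a Jacobi field.

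\section{Introduction.}

Electrical impedance tomography seeks the conductivity of a body $\Omega\subset\R^2=\C$ from measurements on $\p\Omega$. By a conductivity we mean a measurable, bounded, uniformly positive definite symmetric matrix function $\gamma$. It is {\em isotropic} if it is scalar. The measurements form the Dirichlet--Neumann map $\Lambda_\gamma$, the symmetric operator with quadratic form
\[
\Lambda_\gamma[h,h]=\min\Big\{\int_\Omega\nabla u\cdot\gamma\nabla u\ :\ u\in H^1(\Omega),\ u|_{\p\Omega}=h\Big\}.
\]
A change of variables $F$ with boundary values $f$ acts on these objects by
\[
F_*\gamma=\frac{DF\,\gamma\,DF^t}{|\det DF|}\circ F^{-1},
\qquad (f_*\Lambda)[h,h]=\Lambda[h\circ f,h\circ f].
\]
Calder\'on \cite{ca} asked whether $\Lambda_\gamma$ determines an isotropic $\gamma$. In the plane this was proved by Nachman \cite{na} for conductivities with two derivatives and by Astala and P\"aiv\"arinta \cite{ap} in general. Astala, Lassas and P\"aiv\"arinta \cite{alp}, extending work of Sylvester \cite{sy}, deduced that an anisotropic conductivity is determined up to a change of variables.

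In the setting of Kolehmainen, Lassas and Ola \cite{klo}, the shape of $\Omega$ is itself unknown. One works in a model domain $\Omega_m$, and the data are $\Lambda_m=(f_m)_*\Lambda_\gamma$ for some diffeomorphism $f_m:\p\Omega\to\p\Omega_m$. As a rule no isotropic conductivity in $\Omega_m$ has these data, so one looks for the least anisotropic conductivity that does.

\begin{definition}
Let $L(x)\ge1$ be the ratio of the eigenvalues of $\gamma(x)$. The maximal anisotropy of $\gamma$ is
\[
K(\gamma)=\operatorname*{ess\,sup}_x\frac{\sqrt{L(x)}-1}{\sqrt{L(x)}+1}.
\]
If $L$ is a constant $\lambda$, the conductivity is called uniformly anisotropic. It then has the form
\[
\widehat\gamma_{\lambda,\theta,\eta}(x)=\eta(x)R_{\theta(x)}
\begin{pmatrix}\lambda^{1/2}&0\\0&\lambda^{-1/2}\end{pmatrix}R_{\theta(x)}^{-1},
\]
where $R_\theta$ is the rotation through the angle $\theta$.
\end{definition}

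We prove the main theorem of \cite{klo} in the following form.

\begin{theorem}\label{main}
Let $\Omega$ and $\Omega_m$ be bounded, simply connected $C^{1,\alpha}$ domains, $\alpha>0$. Let $\gamma\in L^\infty(\Omega)$ be an isotropic conductivity, $f_m:\p\Omega\to\p\Omega_m$ a $C^1$ diffeomorphism, and $\Lambda_m=(f_m)_*\Lambda_\gamma$. Then there are $\lambda\ge1$, $\theta\in L^\infty(\Omega_m,S^1)$ and $\eta\in L^\infty(\Omega_m,\R_+)$ for which $\widehat\gamma=\widehat\gamma_{\lambda,\theta,\eta}$ has the following properties.
\begin{enumerate}
\item $\Lambda_{\widehat\gamma}=\Lambda_m$.
\item Every conductivity $\gamma_2$ in $\Omega_m$ with $\Lambda_{\gamma_2}=\Lambda_m$ satisfies $K(\gamma_2)\ge K(\widehat\gamma)$, with equality exactly when $\gamma_2=\widehat\gamma$.
\end{enumerate}
These properties determine $\widehat\gamma$. Hence they determine $\lambda$, $\eta$ and, if $\lambda>1$, the angle $\theta$ modulo $\pi$.
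\end{theorem}

The hypotheses in \cite{klo} are stronger, namely $\gamma\in C^{0,\alpha}$ and $f_m\in C^{1,\alpha}$. That $\gamma\in L^\infty$ suffices is noted in \cite{aklos}. As in \cite{klo}, the proof also shows that $\eta$ is a deformed picture of $\gamma$.

\begin{prop}\label{picture}
There is a homeomorphism $F:\Omega\to\Omega_m$, depending only on $f_m$, such that $\widehat\gamma=F_*\gamma$. In particular, $\eta=(\det\widehat\gamma)^{1/2}=\gamma\circ F^{-1}$.
\end{prop}

\noindent{\bf Remark 1.}
In \cite{klo} the word ``unique'' is attached to property 1 alone. Read literally, that assertion is false. On the unit disc the map $F(z)=z|z|$ fixes the boundary, and $F_*1$ has eigenvalues $2$ and $1/2$. So $1$ and $F_*1$ are different uniformly anisotropic conductivities with the same data. The uniqueness that holds, and that the argument in \cite{klo} addresses, is the one in Theorem \ref{main}.
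\medskip

The work in the original proof lies in two quoted theorems, that of \cite{ap,alp} and that of Strebel \cite{st}. We prove what is needed of both from textbook facts. We keep the outlines of the known arguments and replace the hardest step of each.

In \cite{ap} that step is the asymptotics of the exponentially growing solutions. It is obtained by writing their phases as quasiconformal maps, passing to the inverse maps, and estimating a Neumann series of singular integrals by Fourier analysis. The quantitative versions \cite{cfr,fp} take the same route. Here it follows from the pointwise identity (\ref{series}). The rest of Section \ref{sec2} condenses ideas of \cite{ap} (the solutions, their equation in $k$, the rotation of the normalization, the degree argument) and of \cite{alp} (the reduction to the isotropic case).

In Strebel's theorem that step is the inequality of Reich and Strebel \cite{rs}, which rests on the trajectory structure of quadratic differentials. Sagman \cite{sa} derives a stronger inequality from polynomial approximation and a Plateau problem in a product of trees. We also approximate by polynomials, but then only integrate the pointwise inequality (\ref{jacobi}). The convexity behind it is familiar from harmonic maps \cite{har}, whose use for extremal maps goes back to Gerstenhaber and Rauch; see \cite{me}. The rest of Section \ref{sec3} follows the classical arguments of \cite{ba,ham,kr,st}. We have not found our proofs of Lemmas \ref{growth} and \ref{RS} in the literature.

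Section \ref{sec2} describes all conductivities with given data, Section \ref{sec3} finds the extremal map, and Section \ref{sec4} combines the two.

\section{Quasiconformal maps and the anisotropic inverse problem.}\label{sec2}

Let $\D$ be the unit disc. An $H^1_{loc}$ homeomorphism $F$ is quasiconformal if $\db F=\mu_F\,\p F$ with $\|\mu_F\|_\infty<1$. We write $J_F$ for its Jacobian and $Q_F=(1+|\mu_F|)/(1-|\mu_F|)$ for the ratio of the singular values of $DF$. We use the following standard facts \cite{ahl,aim}.

\begin{enumerate}
\item[(a)] Let $Pq=\frac1{\pi z}*q$, so that $\db Pq=q$. For a disc $U$ and $2<p<\infty$, the operator $P$ is compact from $L^p(U)$ to the space $C_0(\C)$ of continuous functions vanishing at infinity. The operator $S=\p P$ is bounded on $L^p(\C)$, and its norm tends to $1$ as $p\to2$.

\item[(b)] If $\mu$ has compact support and $\|\mu\|_\infty<1$, the {\em principal solution} $z+P(I-\mu S)^{-1}\mu$ is a quasiconformal map of $\C$ with coefficient $\mu$.

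\item[(c)] A nonconstant $\psi\in H^1_{loc}$ with $|\db\psi|\le\kappa|\p\psi|$, $\kappa<1$, is a holomorphic function of a quasiconformal map. So its zeros are isolated, it obeys the argument principle, and $\p\psi\ne0$ a.e.

\item[(d)] Quasiconformal changes of variables preserve null sets and $H^1_{loc}$, and obey the usual chain rule and integration formula. Quasiconformal maps of $\D$ onto itself extend to homeomorphisms of $\ov\D$. Those with given boundary values and $\|\mu_F\|_\infty\le\kappa<1$ form a compact set under uniform convergence.
\end{enumerate}
If $F:\D\to\D$ is quasiconformal and $f=F|_{\p\D}$ is a $C^1$ diffeomorphism, a change of variables in the energy gives
\begin{equation}\label{inv}
\Lambda_{F_*\sigma}=f_*\Lambda_\sigma
\end{equation}
for every conductivity $\sigma$. This section proves the following converse, due to \cite{ap,alp}.

\begin{prop}\label{calderon}
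Let $\sigma$ and $\gamma$ be conductivities in $\D$ with $\Lambda_\sigma=\Lambda_\gamma$, and let $\gamma$ be isotropic. Then $\gamma=\Phi_*\sigma$ for a quasiconformal map $\Phi:\D\to\D$ equal to the identity on $\p\D$.
\end{prop}

Let $\beta$ be an isotropic conductivity in $\C$, equal to $1$ outside a disc $U$. Put $\nu=(1-\beta)/(1+\beta)$, and fix $p>2$ with $\|\nu\|_\infty\|S\|_{L^p\to L^p}<1$. For $\psi=u+iv\in H^1_{loc}(\C)$, the real-linear equation
\begin{equation}\label{belt}
\db\psi=\nu\,\ov{\p\psi}
\end{equation}
says that $v_x=-\beta u_y$ and $v_y=\beta u_x$. So the real parts of its solutions are exactly the real solutions of $\nabla\cdot\beta\nabla u=0$.

\begin{lemma}\label{cgo}
For $k,c\in\C$, equation (\ref{belt}) has a unique solution $\psi(z,k,c)$ with $e^{-kz}\psi\to c$ as $z\to\infty$. It has the form $\psi=cA(z,k)+\bar cB(z,k)$, where $e^{-kz}A-1$ and $e^{-kz}B$ are smooth functions of $k$ with values in $C_0(\C)$. Moreover $|B|<|A|$, the function $\tau(k)=\lim_{z\to\infty}ze^{-kz}B$ is smooth, and
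\begin{equation}\label{dbark}
\db_kA=\bar\tau B,\qquad \p_kB=\tau A.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\not\equiv0$ be a solution with $e^{-kz}\psi\to c$. Since $e^{-kz}\psi$ is holomorphic at infinity, the winding number of $\psi$ on large circles is zero if $c\neq0$ and negative if $c=0$. By (c), $c\ne0$ and $\psi$ has no zeros. In particular, uniqueness holds.

The function $\psi=e^{kz}(c+Pq)$, with $q\in L^p(U)$, solves (\ref{belt}) when
\[
q-\nu e^{\ov{kz}-kz}\,\ov{(Sq+kPq)}=\nu e^{\ov{kz}-kz}\,\ov{kc}.
\]
The real-linear operator on the left is invertible plus compact, by (a). It is injective by uniqueness, hence invertible. It depends smoothly on $k=k_1+ik_2$, and therefore so do $q$ and $\lim zPq=\frac1\pi\int q$. As $\psi$ is real-linear in $c$, it has the stated form. It has no zeros for $c\ne0$, so $|A|\ne|B|$ everywhere. At $k=0$ we have $A=1$ and $B=0$, so $|B|<|A|$ by continuity.

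Finally,
\[
\tfrac12\big(\p_{k_1}\psi(z,k,c)+\p_{k_2}\psi(z,k,ic)\big)=c\,\db_kA+\bar c\,\p_kB
\]
solves (\ref{belt}), and its product with $e^{-kz}$ tends to $\bar c\tau$. By uniqueness it equals $\bar c\tau A+c\bar\tau B$. Since $c$ is arbitrary, (\ref{dbark}) follows.
\end{proof}

For $|c|=1$ the function $e^{-kz}\psi/c$ has no zeros on the Riemann sphere. Thus $\psi=ce^{kz+\ell}$ for a unique $\ell(\cdot,k,c)\in C_0(\C)$.

\begin{lemma}\label{growth}
As $k\to\infty$, we have $\ell(z,k,c)=o(|k|)$ uniformly in $z\in\C$ and $|c|=1$.
\end{lemma}

\begin{proof}
Now put $q=\db\ell/k\in L^p(U)$. By Liouville's theorem $\ell/k=Pq$, so
\[
\db\psi/\psi=kq,\qquad \p\psi/\psi=k(1+Sq).
\]
Equation (\ref{belt}) gives $|q|=|\nu||1+Sq|$. Hence $q$ is bounded in $L^p(U)$, uniformly in $k$ and $c$. The unimodular function $E=\bar\psi/\psi$ satisfies
\[
\db E=\ov{\p\psi}/\psi-E\,\db\psi/\psi .
\]
So $\db E/k$ is also bounded in $L^p(U)$, and (\ref{belt}) becomes $\nu\,\db E=(1-\nu E)kq$. That is,
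\begin{equation}\label{series}
q=\frac{\nu\,\db E}{k(1-\nu E)}=\sum_{n=1}^\infty\nu^n\,\frac{\db(E^n)}{nk}.
\end{equation}
The functions $\db(E^n)/(nk)=E^{n-1}\db E/k$ are bounded in $L^p(U)$, uniformly in $n$, $k$ and $c$. Let $k\to\infty$, with $c$ varying arbitrarily. Since $|E^n|=1$, each of these functions tends to zero as a distribution, hence weakly in $L^p(U)$. Since $\|\nu\|_\infty<1$, the sum $q$ tends weakly to zero too. As $P$ is compact, $\ell/k=Pq\to0$ uniformly.
\end{proof}

\begin{lemma}\label{tau}
The function $\tau$ determines $\beta$.
\end{lemma}

\begin{proof}
Write $A=e^{kz+a}$ with $a(\cdot,k)\in C_0(\C)$. Fix a sign, and define a logarithm of $A\pm\bar B$ by
\[
\delta(z,k)=kz+a+\Log(1\pm\bar B/A),
\]
where $\Log$ is the principal branch. It is continuous in $z$, smooth in $k$, and zero at $k=0$. For $|c|=1$ we have $\ell=a+\Log(1+\bar c^{\,2}B/A)$, and at each point $(z,k)$ we can choose $c$ with $\bar c^{\,2}B=\pm\bar B$. So Lemma \ref{growth} and (\ref{dbark}) give
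\[
\delta=kz+o(|k|),\qquad \db_k\delta=\pm\bar\tau\,e^{-2i\im\delta}.
\]

Let $\delta'$ belong to a second conductivity with the same $\tau$. For $z\ne w$, the function $g(k)=\delta(z,k)-\delta'(w,k)$ satisfies
\[
g(0)=0,\qquad g(k)=k(z-w)+o(|k|),\qquad|\db_k g|\le2|\tau||g|.
\]
On any disc the function $r=\db_k g/g$, set to $0$ where $g=0$, is bounded, and $e^{-Pr}g$ is holomorphic. So $g$ obeys the argument principle. Its winding number on large circles is one, and hence $k=0$ is its only zero.

Thus $\delta(z,1)=\delta'(w,1)$ forces $z=w$. But $\delta(\cdot,1)$ is a bounded continuous perturbation of the identity, so it takes every value, by Brouwer's theorem. Hence $\delta(w,1)=\delta'(w,1)$ for all $w$. Using both signs, we see that the two conductivities have the same $A$ and $B$ at $k=1$. They therefore share the nonconstant solution $\psi=\psi(\cdot,1,1)$, and by (c) they share $\nu=\db\psi/\ov{\p\psi}$.
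\end{proof}

\begin{proof}[Proof of Proposition \ref{calderon}]
Extend $\sigma$ and $\gamma$ by $1$ outside $\D$. Choose $\mu(z)\in\D$ so that the quadratic form $|\xi+\mu\bar\xi|^2$ is proportional to $\xi\cdot\sigma^{-1}\xi$, and let $\Phi$ be the principal solution for $\mu$. Then $D\Phi^tD\Phi$ is proportional to $\sigma^{-1}$, so $\beta=\Phi_*\sigma$ is isotropic. Also $\Phi$ is conformal in $|z|>1$, and $\beta=1$ outside $\Phi(\ov\D)$. Subscripts will indicate the conductivity.

Inside $\D$, replace $\re\psi_\gamma(\cdot,k,c)$ by the solution of $\nabla\cdot\sigma\nabla u=0$ with the same trace. Since $\Lambda_\sigma=\Lambda_\gamma$, the resulting function $u$ solves this equation in all of $\C$. So $u\circ\Phi^{-1}=\re\psi$, where $\psi$ solves (\ref{belt}) for $\beta$. In $|z|>1$ the holomorphic functions $\psi\circ\Phi$ and $\psi_\gamma$ have the same real part, so they agree after we add an imaginary constant to $\psi$. As $\Phi(z)-z\to0$ at infinity, Lemma \ref{cgo} identifies $\psi$ with $\psi_\beta$. Thus
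\begin{equation}\label{outside}
\psi_\beta(\Phi(z),k,c)=\psi_\gamma(z,k,c),\qquad|z|>1.
\end{equation}
Comparing the logarithms that vanish at infinity, we get
\[
k(\Phi(z)-z)=\ell_\gamma(z,k,1)-\ell_\beta(\Phi(z),k,1)=o(|k|).
\]
Hence $\Phi(z)=z$ for $|z|\ge1$. Now (\ref{outside}) gives $\tau_\beta=\tau_\gamma$, and Lemma \ref{tau} gives $\beta=\gamma$.
\end{proof}

\section{Extremal quasiconformal maps.}\label{sec3}

Let $f$ be an orientation preserving $C^1$ diffeomorphism of $\p\D$, and let $\F$ be the set of quasiconformal maps $\D\to\D$ with boundary values $f$. Call $F\in\F$ {\em extremal} if it minimizes $\|\mu_F\|_\infty$. This section proves the following case of Strebel's theorem.

\begin{prop}\label{extremal}
There is exactly one extremal map $F\in\F$, and $|\mu_F|$ is constant a.e.
\end{prop}

Let $\A$ be the space of integrable holomorphic functions in $\D$. For a unit vector $\xi\in\C$, write $\p_\xi=\xi\p+\bar\xi\,\db$ for the directional derivative. Given a nonzero $\phi\in\A$, let $v$ denote a measurable field of unit vectors with $\bar v^2=-\phi/|\phi|$. The first lemma is the Reich--Strebel inequality.

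\begin{lemma}\label{RS}
If $h:\D\to\D$ is quasiconformal and equals the identity on $\p\D$, then for every nonzero $\phi\in\A$,
\[
\int_\D|\phi|\le\int_\D|\phi|^{1/2}\,|\phi\circ h|^{1/2}\,|\p_vh|.
\]
\end{lemma}

\begin{proof}
Both $|\phi|^{1/2}v$ (up to a pointwise sign) and $|\phi\circ h|^{1/2}Dh$ depend continuously in $L^2$ on $\phi\in\A$, the latter because $|Dh|^2\le CJ_h$. Polynomials are dense in $\A$, so we may assume that $\phi$ is a polynomial.

Let $\rho=(|\phi|^2+\varepsilon)^{1/2}$ with $\varepsilon>0$. Then $\log\rho$ is smooth, subharmonic and bounded below. So the metric $\rho|dz|^2$ on $\C$ is complete and has nonpositive curvature. For such a metric the maps $\exp_z$ are diffeomorphisms, by the Cartan--Hadamard theorem, and the length of a Jacobi field is convex, by the Jacobi equation \cite{dc}.

First let $h:\C\to\C$ be any smooth map equal to the identity outside a compact subset of $2\D$. The vector field $X(z)=\exp_z^{-1}h(z)$ is smooth and compactly supported in $2\D$. For $|\xi|=1$, the Jacobi field $Y(t)=\p_\xi[\exp_z(tX(z))]$ has
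\[
Y(0)=\xi,\qquad Y'(0)=\nabla_\xi X=\p_\xi X+\xi X\,\p\log\rho,\qquad Y(1)=\p_\xi h.
\]
In the metric, convexity gives $\|Y(0)\|\,\|Y(1)\|\ge\|Y(0)\|^2+\langle Y(0),Y'(0)\rangle$. In Euclidean terms,
\begin{equation}\label{jacobi}
\rho^{1/2}(\rho\circ h)^{1/2}|\p_\xi h|\ \ge\ \rho+\re\big(\p(\rho X)+\rho\,\bar\xi^{\,2}\,\db X\big).
\end{equation}
Average this over $\xi=v$ and $\xi=iv$, with weights $s=\frac12(1+|\phi|/\rho)$ and $1-s$. The average of $\rho\bar\xi^{\,2}$ is $-\phi$. Since $\phi$ is holomorphic, the right side becomes $\rho+\re\big(\p(\rho X)-\db(\phi X)\big)$. The derivatives integrate to zero, and so
\[
\int_{2\D}\rho^{1/2}(\rho\circ h)^{1/2}\big(s|\p_vh|+(1-s)|\p_{iv}h|\big)\ \ge\ \int_{2\D}\rho .
\]

Now extend the map $h$ of the lemma by the identity. It is continuous and in $H^1_{loc}(\C)$, so the mollifications of $h-z$ converge uniformly and in $H^1$. Hence the last inequality holds for this $h$ too. Let $\varepsilon\to0$, so that $s\to1$ a.e., and cancel the equal contributions of $2\D\setminus\D$.
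\end{proof}

The second lemma is the Hamilton--Krushkal condition. Its usual proof needs one more textbook fact, the theorems of Kraus--Nehari and Ahlfors--Weill \cite[Chapter II]{le}.
\begin{enumerate}
\item[(e)] Let $w=z+O(1/z)$ be univalent in $|z|>1$, with Schwarzian derivative $\{w,z\}$, and put $N(w)=\sup(|z|^2-1)^2|\{w,z\}|$. Then $N(w)\le6$. If $N(w)<2$, then $w$ has a quasiconformal extension $W:\C\to\C$ with $\|\mu_W\|_\infty\le N(w)/2$.
\end{enumerate}

\begin{lemma}\label{HK}
Let $F$ be extremal, $\mu=\mu_F$ and $\kappa=\|\mu\|_\infty$. Then there are $\phi_n\in\A$ with $\int_\D|\phi_n|=1$ and $\re\int_\D\mu\phi_n\to\kappa$.
\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem gives $\mu_1\in L^\infty(\D)$ with $\kappa_1=\|\mu_1\|_\infty<\kappa$ such that $\omega=\mu-\mu_1$ annihilates $\A$. In particular $P\omega=0$ in $|z|>1$. For complex $|t|<1/2$, let $w_t$ be the principal solution for $t\omega$. By (b), in $|z|>1$ it is holomorphic in $(z,t)$ and equals $z+O(t^2)$. So $\{w_t,z\}$ vanishes to second order at $t=0$, and the Schwarz lemma improves $N(w_t)\le6$ to $N(w_t)\le24|t|^2$.

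For small $t>0$, (e) gives a quasiconformal $W_t$ that equals $w_t$ in $|z|\ge1$ and has $\|\mu_{W_t}\|_\infty=O(t^2)$. Then $F_t=F\circ w_t^{-1}\circ W_t$ belongs to $\F$. By the chain rule,
\[
|\mu_{F\circ w_t^{-1}}|^2\circ w_t=\Big|\frac{\mu-t\omega}{1-t\bar\mu\omega}\Big|^2
=|\mu|^2-2t(1-|\mu|^2)\re(\bar\mu\omega)+O(t^2).
\]
Where $|\mu|\ge(\kappa+\kappa_1)/2$, the quantity $\re(\bar\mu\omega)\ge|\mu|(|\mu|-\kappa_1)$ has a positive lower bound. Elsewhere $|\mu|$ stays away from $\kappa$. Hence $\|\mu_{F_t}\|_\infty\le\kappa-bt+O(t^2)$ for some $b>0$, which contradicts extremality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extremal}]
{\em Existence.} We first recall the Beurling--Ahlfors extension. Write $f(e^{ix})=e^{i\vartheta(x)}$, so that $\vartheta'$ is positive, continuous and periodic. For $y>0$ put
\[
a_\pm=\int_0^1\vartheta(x\pm ty)\,dt,\qquad H(x+iy)=\tfrac12(a_++a_-)+i(a_+-a_-).
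\]
The functions $\p_xa_\pm$, $\pm\p_ya_\pm$ and $(\im H)/y$ lie between positive constants. So $DH$ is bounded, and $J_H=\p_xa_-\,\p_ya_+-\p_xa_+\,\p_ya_-$ has a positive lower bound. Also $H(\zeta)-\zeta$ is bounded and $2\pi$-periodic. Thus $H$ is a proper local diffeomorphism of the upper half-plane, hence a diffeomorphism, and it is quasiconformal. As $y\to0$, we have $H\to\vartheta(x)$ and $DH\to\vartheta'(x)I$ uniformly. Therefore $G_0(e^{i\zeta})=e^{iH(\zeta)}$, $G_0(0)=0$, defines a map $G_0\in\F$ with
\begin{equation}\label{frame}
Q_{G_0}(z)\to1\quad\hbox{as }|z|\to1.
\end{equation}

In particular $\F$ is not empty, and by (d) it contains an extremal map $F$. Put $\mu=\mu_F$, $\kappa=\|\mu\|_\infty$ and $Q=(1+\kappa)/(1-\kappa)$. If $\kappa=0$, every extremal map is conformal and so is determined by $f$. Assume from now on that $\kappa>0$.

{\em Comparison with another extension.} Let $G\in\F$ and $h=G^{-1}\circ F$, and let $\phi\in\A$ with $\int|\phi|=1$. The chain rule for $F=G\circ h$ gives
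\begin{equation}\label{chain}
|\p_vh|^2\le J_h\,(Q_G\circ h)\,\frac{|\p_vF|^2}{J_F},
\qquad\hbox{where}\quad
\frac{|\p_vF|^2}{J_F}=\frac{\big|1-\mu\phi/|\phi|\big|^2}{1-|\mu|^2}.
\end{equation}
Insert this in Lemma \ref{RS}. The Cauchy--Schwarz inequality, a change of variables and the bound $|\mu|\le\kappa$ yield
\begin{equation}\label{compare}
1\le\frac{1+\kappa^2-2\re\int_\D\mu\phi}{1-\kappa^2}\ \int_\D Q_G|\phi| .
\end{equation}

{\em Constant modulus.} Take $\phi_n$ from Lemma \ref{HK}. After passing to a subsequence, $\phi_n$ converges locally uniformly to some $\phi\in\A$. Apply (\ref{compare}) to $\phi_n$ and $G_0$. The first factor tends to $1/Q<1$. If $\phi$ were zero, the second factor would tend to $1$ by (\ref{frame}). Hence $\phi\not\equiv0$. The nonnegative functions $\kappa|\phi_n|-\re(\mu\phi_n)$ have integrals tending to zero, so Fatou's lemma gives $\re(\mu\phi)=\kappa|\phi|$ a.e. Thus
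\[
\mu=\kappa\,\bar\phi/|\phi|\quad\hbox{a.e.}
\]

{\em Uniqueness.} Normalize this $\phi$ so that $\int|\phi|=1$, and let $G$ be extremal. In (\ref{compare}) the first factor is $1/Q$ and the second is at most $Q$. So $Q_G=Q$ a.e., and equality holds in (\ref{chain}) a.e. Consider the two ellipses onto which $DF(z)$ and $DG(h(z))$ map the unit circle. Both have axis ratio $Q$. The vector $\p_vF=DG\,\p_vh$ lies along the minor axis of the first, since $|\p_vF|^2/J_F=1/Q$. It lies along the minor axis of the second, by equality in (\ref{chain}). So the ellipses are homothetic, and $Dh$ maps circles to circles a.e. Hence $h$ is conformal. As it fixes $\p\D$ pointwise, it is the identity, and $G=F$.
\end{proof}

\section{Proof of main results.}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{pom}, the Riemann maps of $\Omega$ and $\Omega_m$ onto $\D$ are $C^1$ diffeomorphisms of the closures. If $f_m$ reverses orientation, compose the first of them with complex conjugation. Pushing forward by these maps preserves the eigenvalues of a conductivity and transforms the data as in (\ref{inv}). So we may assume that $\Omega=\Omega_m=\D$ and that $f=f_m$ preserves orientation.

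Let $F\in\F$ be the extremal map. We claim that the conductivities with data $\Lambda_m$ are exactly the $G_*\gamma$ with $G\in\F$. Each of these has data $\Lambda_m$, by (\ref{inv}). Conversely, if $\Lambda_{\gamma_2}=\Lambda_m$, then $\sigma=(F^{-1})_*\gamma_2$ satisfies $\Lambda_\sigma=\Lambda_\gamma$. Proposition \ref{calderon} gives $\gamma_2=(F\circ\Phi^{-1})_*\gamma$ with $F\circ\Phi^{-1}\in\F$.

Since $\gamma$ is scalar, the eigenvalues of $G_*\gamma$ at $G(z)$ are $\gamma(z)Q_G(z)^{\pm1}$. Hence
\[
K(G_*\gamma)=\|\mu_G\|_\infty .
\]
By Proposition \ref{extremal}, $\widehat\gamma=F_*\gamma$ is the unique minimizer of $K$ among the conductivities with data $\Lambda_m$, and $Q_F$ is a constant $Q$. Diagonalizing, we get $\widehat\gamma=\widehat\gamma_{\lambda,\theta,\eta}$ with $\lambda=Q^2$, $\eta=\gamma\circ F^{-1}$ and $\theta$ measurable. The eigenvalues of $\widehat\gamma$ determine $\lambda$ and $\eta$. If $\lambda>1$, its eigenspaces determine $\theta$ modulo $\pi$.
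\end{proof}

\begin{proof}[Proof of Proposition \ref{picture}]
Neither the Riemann maps nor the extremal map in the preceding proof depend on $\gamma$.
\end{proof}

\section{Discussion.}

Both halves of the argument are forced by the statement. With $f_m$ the identity, Theorem \ref{main} contains uniqueness in the isotropic Calder\'on problem. With $\gamma=1$, it contains Proposition \ref{extremal}. The proof above obtains them without Fourier analysis of an oscillating Neumann series, without trajectories of quadratic differentials, and without the H\"older regularity of isothermal coordinates used in \cite{klo}. Lemma \ref{growth} relies on weak convergence and gives no rate, so the proof does not yield stability estimates such as those of \cite{cfr,fp}.

\end{document}
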